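# The squared phase map: short proofs of Oganesyan's theorems on monotone Lagrangians in ℂPⁿ⁻¹

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oganesyan associates a monotone Lagrangian $L\subset\mathbb{CP}^{n-1}$ to every Delzant Fano polytope whose facet normals sum to zero, and proves a vanishing theorem for its quantum cohomology. We give short, direct proofs of both theorems. One map, $ku\mapsto k^2$, fibres $L$ over a torus, computes both the area and the Maslov index, and trivializes $\mathcal O(-2)|_L$. We obtain the vanishing theorem in a stronger form. We also show that the hypothesis of its mod 2 clause is never satisfied.

## 1. Statements and earlier work

Let $P=\{x\in\mathbb R^m:\ell_j(x)\ge 0,\ j=1,\dots,n\}$ be a polytope of dimension $m\geq1$, with facets $F_j=P\cap\{\ell_j=0\}$. Throughout we assume the following.

- $P$ is *Fano*: $\ell_j(x)=\langle a_j,x\rangle+c$, with $a_j\in\mathbb Z^m$ primitive and $c$ independent of $j$.
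- $P$ is *Delzant*: the normals $a_j$ of the facets through any vertex form a basis of $\mathbb Z^m$.
- $a_1+\dots+a_n=0$.

Since $\sum\ell_j=nc$, we have $c>0$, and we rescale so that $c=1$. Vectors are multiplied coordinatewise. Put

$$V=\Big\{\xi\in\mathbb R^n:\sum_j\xi_ja_j=0\Big\},\qquad K=\Big\{k\in (S^1)^n:\prod_jk_j^{(a_j)_r}=1\ \text{ for } r=1,\dots,m\Big\}.$$

The third assumption says that $(1,\dots,1)\in V$ and that $K$ contains the circle $S^1$ of scalars. The *real moment-angle manifold* of $P$ is

$$R=\Big\{u\in\mathbb R^n:\ \sum_j\xi_ju_j^2=\sum_j\xi_j\ \text{ for all }\xi\in V\Big\}.\tag{1}$$

Equivalently, $u\in R$ if and only if there is an $x\in P$ with $u_j^2=\ell_j(x)$ for all $j$. The set $R$ lies in the sphere $S=\{z\in\mathbb C^n:|z|^2=n\}$. Define

$$\widetilde L=\{ku:k\in K,\ u\in R\}\subset S,\qquad L=\widetilde L/S^1\subset\mathbb{CP}^{n-1}.$$

Lemma 1 below gives $K=\exp(iV)$, so $L$ is the Lagrangian of [O, §4.2]. The two main theorems of that paper are as follows.

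**Theorem A** ([O, Theorem 1.1]). *$L$ is an embedded monotone Lagrangian. It fibres over the torus $T^{n-m-1}$ with fibre $R/\{\pm1\}$, and this fibre is defined by a system of quadrics in $\mathbb{RP}^{n-1}$.*

Write $N_L$ for the minimal Maslov number and $QH^*$ for Lagrangian quantum cohomology. For a polytope $Q$, let $\nu(Q)$ be the least number of facets with empty intersection; it is called $m(Q)$ in [O]. The *complex moment-angle manifold* $Z_Q$ is defined from the inequalities of $Q$ in the same way as $R$, with $|z_j|^2$ in place of $u_j^2$. Let $\partial_r$ denote the differentials of the Cartan–Leray spectral sequence

$$E_2^{p,q}=H^p(\mathbb{RP}^\infty;H^q(R;\mathbb Z_2))\ \Rightarrow\ H^{p+q}(R/\{\pm1\};\mathbb Z_2).$$

**Theorem B** ([O, Theorem 1.3]). *Suppose that $R=Z_Q$ in $\mathbb R^n=\mathbb C^{n/2}$ for an irredundant polytope $Q$, and that $N_L>2$. Put $s=\nu(Q)$.*

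- (a) *If $\partial_{2s}(E_{2s}^{0,2s-1})=0$, then $QH^*(L;\mathbb Z_2[T^{\pm1}])=0$.*
- (b) *If $L$ is spin, then $QH^*(L;\mathbb Z[T^{\pm1}])\not\cong H^*(L;\mathbb Z[T^{\pm1}])$.*
- (c) *If $L$ is spin and $2$ is invertible in a ring $G$, then $QH^*(L;G[T^{\pm1}])=0$.*
- (d) *$H^q(R;\mathbb Z)=0$ for $0<q<2s-1$.*

We deduce Theorem B from the following statement, which does not assume $R=Z_Q$.

**Theorem C.** *Let $\nu=\nu(P)$.*

1. *$R$ is $(\nu-2)$-connected.*
2. *The differential $\partial_\nu:E_\nu^{0,\nu-1}\to E_\nu^{\nu,0}$ is nonzero.*
3. *If $L$ is spin and $N_L>2$, then $2\cdot QH^*(L;\mathbb Z[T^{\pm1}])=0$.*

### Earlier proofs

The construction is due to Mironov [M], who also computed its Lagrangian angle. Mironov and Panov [MP1, MP2] proved the embedding criterion and extended the construction to symplectic quotients.

The proof of Theorem A in [O] quotes three results: Mironov's theorem that $L$ is a minimal Lagrangian immersion, the mean curvature formula for the Maslov class [CG], and the Mironov–Panov criterion. Two further lattice lemmas transfer that criterion to projective space. Monotonicity can also be obtained by combining the corresponding theorem in $\mathbb C^n$ [O2] with Smith's result that monotonicity descends to symplectic quotients [S, §3]. That route relies on the $\mathbb C^n$ versions of the same three results.

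The only earlier proof of Theorem B that I know is in [O, §5.3]. It uses a product decomposition of $L$, the Tor-algebra description of $H^*(Z_Q)$, a computation with hyperplane sections of $L$, and Cartan–Leray spectral sequences over three coefficient rings.

### What is new

We derive Theorem A from the map $\phi(ku)=k^2$ by calculus and linear algebra, using none of the results just listed. The same map shows in one line that the hyperplane class is 2-torsion on $L$. This replaces all the topological work behind B(b) and B(c). It also removes the hypothesis $R=Z_Q$ and gives the sharper conclusion C(3). The Floer theory we quote is the general formalism also used in [O, §3].

Statement C(2) shows that B(a) holds because its hypothesis is never met. This affects two applications in [O], as explained in §5.

Several ingredients are known, and we include their short proofs. The comparison of Maslov indices in §2 is the circle case of Smith's argument [S]. The passage from torsion of the hyperplane class to torsion of $QH^*$ appears in [KS, §3.3] and in [O]. The lemma in [KS] assumes $H^1(L;\mathbb Z)=0$, which fails here unless $P$ is a simplex. Statement C(1) and the comparison with a subspace arrangement are standard in toric topology [BP, GL], and our averaging formula is modelled on the algebraic moment map. Kizu [Ki] studies equivariant indices closely related to C(2).

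## 2. Proof of Theorem A

**Lemma 1.** *$K$ is a torus of dimension $n-m$ with Lie algebra $iV$. For each $u\in R$, the maps $k\mapsto ku$ on $K$ and $\xi\mapsto\xi u$ on $V$ are injective.*

*Proof.* Write $u_j^2=\ell_j(x)$, choose a vertex $v$ of the smallest face containing $x$, and let $I=\{j:v\in F_j\}$. Then $u_j\ne0$ for $j\notin I$. The vectors $a_j$ with $j\in I$ form a basis of $\mathbb Z^m$, so the equations of $K$ and of $V$ can be solved uniquely for the coordinates in $I$. The remaining coordinates therefore give isomorphisms $K\cong(S^1)^{n-m}$ and $V\cong\mathbb R^{n-m}$. These coordinates can be read off from $ku$ and $\xi u$. ∎

**The tangent planes.** The equation in (1) indexed by $\xi$ has gradient $2\xi u$. By Lemma 1, $R$ is a compact $m$-manifold whose normal space in $\mathbb R^n$ at $u$ is $Vu$. The map

$$\Psi:K\times R\to\mathbb C^n,\qquad \Psi(k,u)=ku,$$

has differential $(ik\xi,w)\mapsto k(w+i\xi u)$. So it is an immersion, with tangent planes

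$$k\big(T_uR\oplus i\,(T_uR)^\perp\big).$$

Such a plane is the image of $\mathbb R^n$ under a unitary map $A$: fix $T_uR$, multiply $(T_uR)^\perp$ by $i$, and then apply $k$. Hence it is Lagrangian, and

$$(\det A)^2=(-1)^{n-m}\,k_1^2\cdots k_n^2.\tag{2}$$

**The embedding and the map $\phi$.** Suppose that $ku=k'u'$, and put $\varepsilon=k'/k$. Then $u=\varepsilon u'$ with $u$ and $u'$ real, so $\varepsilon_j=\pm1$ whenever $u_j\neq0$. Thus $\varepsilon^2u=u$, and Lemma 1 gives $\varepsilon^2=1$.

The fibres of $\Psi$ are therefore the orbits of the finite group $K\cap\{\pm1\}^n$, which acts freely by $(k,u)\mapsto(\varepsilon k,\varepsilon u)$. The quotient is a compact manifold, and $\Psi$ embeds it as the Lagrangian $\widetilde L$. Moreover, the *squared phase map*

$$\phi:\widetilde L\to K,\qquad\phi(ku)=k^2,$$

is well defined and smooth. It satisfies

$$\phi(kz)=k^2\phi(z)\quad\text{for }k\in K,\qquad\qquad\phi^{-1}(1)=R.\tag{3}$$

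Let $p:S\to\mathbb{CP}^{n-1}$ be the Hopf map. Normalize the Fubini–Study form $\omega$ by $p^*\omega=d\lambda|_S$, where $\lambda=\frac12\operatorname{Im}\sum\bar z_j\,dz_j$. Since $\widetilde L\subset S$ is an $S^1$-invariant embedded Lagrangian, its quotient $L$ is an embedded Lagrangian.

**The fibration.** By (3), $\phi$ descends to a surjective submersion $L\to K/S^1\cong T^{n-m-1}$. It is a fibre bundle because $L$ is compact. If $\phi(z)$ is a scalar, then exactly two points of the circle $S^1z$ have $\phi=1$, and they differ by sign. So the fibre is $R/\{\pm1\}$. Splitting off the equation $|u|^2=n$ from (1) gives

$$R/\{\pm1\}=\Big\{[u]\in\mathbb{RP}^{n-1}:\ \sum\xi_ju_j^2=0\ \text{ for all }\xi\in V\text{ with }\sum\xi_j=0\Big\}.$$

**Monotonicity.** Put $\Delta=\phi_1\cdots\phi_n:\widetilde L\to S^1$. Locally write $k_j=e^{i\theta_j}$ with $\theta\in V$. By (1),

$$\lambda|_{\widetilde L}=\tfrac12\sum u_j^2\,d\theta_j=\tfrac12\sum d\theta_j=\tfrac14\,d\arg\Delta.\tag{4}$$

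A disc $f:(D,\partial D)\to(\mathbb{CP}^{n-1},L)$ lifts to $\tilde f:(D,\partial D)\to(S,\widetilde L)$, since $D$ is contractible. Let $\delta$ be the degree of $\Delta\circ\tilde f|_{\partial D}$. By (4) and Stokes' theorem, $\omega(f)=\pi\delta/2$. By (2), the Maslov index of $\tilde f$ is $\delta$.

At each $z\in\widetilde L$, the splitting $\mathbb C^n=\mathbb Cz\oplus z^\perp$ and the map $dp$ identify

$$(\mathbb C^n,\,T_z\widetilde L)=(\mathbb Cz,\,i\mathbb Rz)\oplus(T_{[z]}\mathbb{CP}^{n-1},\,T_{[z]}L).$$

Over the disc, the first summand is trivialized by the section $i\tilde f$, so it has Maslov index zero. Thus $\mu(f)=\delta$, and $\omega=\frac\pi2\,\mu$. This proves Theorem A. ∎

## 3. Proof of C(1) and C(2)

**Connectivity.** For $u\in\mathbb R^n$ and a vertex $v$ of $P$, put

$$w_v(u)=\prod_{j:\,v\notin F_j}u_j^2,$$

and let $U=\{u\in\mathbb R^n:\sum_vw_v(u)>0\}$. A point $u$ lies in $U$ exactly when the facets $F_j$ with $u_j=0$ have a common vertex. Hence $R\subset U$, and $\mathbb R^n\setminus U$ is a union of coordinate subspaces of codimension at least $\nu$. By general position, $U$ is $(\nu-2)$-connected.

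For $u\in U$, define

$$x(u)=\frac{\sum_v w_v(u)\,v}{\sum_v w_v(u)}\in P,\qquad \rho(u)_j=\operatorname{sgn}(u_j)\sqrt{\ell_j(x(u))}.$$

If $u_j=0$, then only vertices of $F_j$ have nonzero weight, so $\ell_j(x(u))=0$. Hence $\rho$ is a continuous map $U\to R$. Since $P$ is convex, the formula

$$\operatorname{sgn}(u_j)\sqrt{(1-t)\,u_j^2+t\,\ell_j(x(u))},\qquad 0\le t\le1,$$

defines a homotopy in $R$ from $\mathrm{id}_R$ to $\rho|_R$. So $\mathrm{id}_R$ factors through $U$ up to homotopy, and $R$ is $(\nu-2)$-connected. ∎

In particular $R$ and $L$ are connected, because $\nu\ge2$.

**The differential.** Choose $\nu$ facets with empty intersection. The corresponding coordinates have no common zero on $R$, so they define an odd map $R\to S^{\nu-1}$. The classifying map of the double cover $R\to R/\{\pm1\}$ therefore factors through $\mathbb{RP}^{\nu-1}$. It follows that the edge homomorphism

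$$\mathbb Z_2=E_2^{\nu,0}\to H^\nu(R/\{\pm1\};\mathbb Z_2)$$

is zero. So some differential $\partial_r:E_r^{\nu-r,r-1}\to E_r^{\nu,0}$ with $2\le r\le\nu$ is nonzero. By C(1), its source vanishes unless $r=\nu$. ∎

## 4. Proof of C(3)

Let $h\in H^2(\mathbb{CP}^{n-1};\mathbb Z)$ be the hyperplane class. By (3), the expression $\phi_1(z)^{-1}\,z\otimes z$ depends only on $[z]\in L$. It is a nowhere vanishing section of $\mathcal O(-2)|_L$. Hence

$$2h|_L=0\quad\text{in }H^2(L;\mathbb Z).\tag{5}$$

We use two standard properties of the pearl complex [BC, §2.2 and Appendix A], written here in cohomological grading. They hold for every closed connected monotone spin Lagrangian $L\subset\mathbb{CP}^{n-1}$ with $N_L\ge2$. Let $\Lambda=\mathbb Z[T^{\pm1}]$ with $\deg T=N_L$. Let $C^*$ be the integral Morse cochain complex of a Morse function on $L$ with a single local minimum $e$.

- $QH^*(L;\Lambda)$ is the cohomology of $(C^*\otimes\Lambda,\ d=\sum_{i\ge0}d_iT^i)$, where $d_i$ has degree $1-iN_L$ and $d_0$ is the Morse differential. It is a ring with unit $[e]$. Other ground rings are obtained by tensoring this complex.
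- $QH^*(L;\Lambda)$ is a unital algebra over the quantum cohomology of $\mathbb{CP}^{n-1}$, in which $h$ is invertible. The class $h$ acts by a chain map $\sum_{i\ge0}h_iT^i$, where $h_i$ has degree $2-iN_L$. Up to sign, $h_0$ induces the cup product with $h|_L$ on Morse cohomology.

By (5), $2h_0e=d_0b$ for some $b\in C^1$. For $i\ge1$, both $h_ie$ and $d_ib$ lie in $C^{2-iN_L}$, which is zero because $N_L>2$. Therefore

$$2h*[e]=[2h_0e]=[db]=0.$$

Since $h$ is invertible, $2[e]=0$. Since $[e]$ is the unit, $2\cdot QH^*(L;\Lambda)=0$. ∎

## 5. Proof of Theorem B

A set of facets has a common point exactly when the corresponding coordinates have a common zero on the moment-angle manifold. On $R=Z_Q$, each complex coordinate can be rotated independently, so as to make its real part or its imaginary part vanish. Thus a set $I$ of real coordinates has a common zero if and only if the complex coordinates with both parts in $I$ have one. Hence $\nu(P)=2s$.

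Part (d) now follows from C(1). Part (a) follows from C(2), which shows that its hypothesis cannot hold.

Part (b) follows from C(3), because $H^0(L;\mathbb Z)=\mathbb Z$ is not annihilated by $2$. For (c), C(3) and the universal coefficient theorem show that $4$ annihilates $QH^*(L;G[T^{\pm1}])$. As $4$ is invertible in $G$, this group is zero. ∎

**Remark.** In [O], the mod 2 vanishing assertions of Theorems 1.5 and 1.6 are deduced by verifying the hypothesis of B(a). By C(2), those verifications cannot be correct. Concretely, in both families $\nu=4k$, where $k$ is the integer parameter used there, and one defining quadric says that the squares of $4k$ of the coordinates sum to $2$. Projection to these coordinates gives the odd map to $S^{4k-1}$ that forces $\partial_{4k}\ne0$. We make no claim about the mod 2 quantum cohomology of those examples. Their vanishing over rings in which $2$ is invertible is unaffected.
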